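\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsthm,amsmath,amssymb,enumitem}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newenvironment{clproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lozenge$}}{\end{proof}}

\newcommand{\tw}{\mathsf{tw}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hPi}{\widehat{\Pi}}
\newcommand{\ED}{\textsc{$\cF$-subgraph-free Edge Deletion}}
\newcommand{\WD}{\textsc{Weighted $\cF$-subgraph-free Deletion}}

\title{Subexponential algorithms for \textsc{$\cF$-subgraph-free Edge Deletion} with an exponent independent of $\cF$}
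\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a finite family $\cF$ of graphs, not necessarily connected. We show that one can decide in time $2^{O(\sqrt{k})}+O(n)$ whether deleting at most $k$ edges from an $n$-vertex planar graph destroys all copies of members of $\cF$. The same bound holds on every proper minor-closed class and on graphs given with a product structure. For planar graphs and graphs given with a product structure, An, Im, Kim, and Lee obtained time $2^{O(k^r)}\cdot n$, where $r$ is the largest order of a member of $\cF$. A theorem of Lokshtanov, Panolan, Saurabh, Xue, and Zehavi gives time $2^{O(k^\gamma)}\cdot n$ for some $\gamma<1$ depending on $\cF$.

More generally, if all $N$-vertex subgraphs of the input have balanced separators of size $O(N^\beta)$, where $0<\beta<1$, we obtain time $2^{O(k^\beta\log k)}+O(n)$. Thus, time $2^{O(\sqrt{k}\log k)}+O(n)$ suffices on every class having a product structure, even if no embedding is given. Both algorithms are deterministic and also handle vertex deletions and weights.

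Finally, we show that lowering the exponent $\beta$ would give an algorithm for $m$-clause \textsc{$3$-SAT} running in time $2^{O(m^{1-\varepsilon})}$ for some $\varepsilon>0$.
\end{abstract}

\section{Introduction}

Many graph modification problems ask for a cheap way to destroy all occurrences of a few small patterns. Examples include removing all triangles, removing all short cycles, and breaking a network into small components. The last of these was studied by Enright and Meeks~\cite{EM18} as a model for containing an epidemic.

Throughout, $\cF$ is a fixed finite family of graphs, each with at least one and at most $r$ vertices. A graph is \emph{$\cF$-subgraph-free} if none of its subgraphs is isomorphic to a member of $\cF$. The problem \ED{} asks whether a graph can be made $\cF$-subgraph-free by removing at most $k$ edges. We study the following more general problem.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
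\WD\\
\textbf{Input:} A graph $G$, nonnegative weights $\omega$ on $V(G)\cup E(G)$, and an integer $k\geq 0$\\
\textbf{Task:} Find a minimum-weight set $S\subseteq V(G)\cup E(G)$ such that $|S|\leq k$ and $G-S$ is $\cF$-subgraph-free, or report that there is none
}}
\medskip

\noindent
Giving a prohibitive weight to every vertex yields edge deletion, and doing so for every edge yields vertex deletion.

Our starting point is a result of An, Im, Kim, and Lee~\cite{AIKL25} on subgraphs of strong products.

\begin{theorem}[{\cite[Theorem~1.5]{AIKL25}}]\label{thm:source}
Suppose an $n$-vertex graph $G$ is given with an embedding into $H\boxtimes P$, where $\tw(H)\leq w$, $P$ is a path, and $H$ and $P$ have at most $n$ vertices. Then \ED{} can be solved on $G$ in time $2^{O(|\cF|^2kr^3w)^r}\cdot n$.
\end{theorem}

For fixed $\cF$, they deduce time $2^{O(k^r)}\cdot n$ on planar graphs and on disk graphs of bounded local radius, and time $2^{O(k^r)}\cdot n\log n$ on graphs of bounded genus. They ask whether the problem stays fixed-parameter tractable when the embedding is withheld~\cite[Question~2]{AIKL25}.

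A better dependence on $k$ follows from other known results. Branching on the edges of a forbidden subgraph, found by the linear-time algorithm of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO08}, takes time $2^{O(k)}\cdot n$ and needs no embedding. The strongest general result we know is due to Lokshtanov, Panolan, Saurabh, Xue, and Zehavi~\cite{LPSXZ25}. Say that a class $\cC$ \emph{has $\beta$-separators} if every $N$-vertex subgraph of a member of $\cC$ has tree-width $O(N^\beta)$. For $\beta>0$, this is equivalent to all these subgraphs having balanced separators of size $O(N^\beta)$.

\begin{theorem}[{\cite[Theorem~1.1]{LPSXZ25}}]\label{thm:lpsxz}
Let $\cC$ have $\beta$-separators for some $\beta<1$. Then there is $\gamma<1$, depending on $\cC$ and on $\cF$, such that the weighted vertex-deletion problem can be solved on $\cC$ in time $2^{O(k^\gamma)}\cdot n$.
\end{theorem}

This also applies to edge deletion. In the input and in the patterns, subdivide each edge and attach a triangle at each original vertex, and then let only the subdividing vertices be deleted. The full theorem in~\cite{LPSXZ25} also covers certain classes with large cliques, which we do not treat.

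Theorem~\ref{thm:lpsxz} leaves open the possibility that the exponent must approach $1$ as the patterns grow, even on planar graphs. Our first result shows that the exponent $1/2$ works for every family.

\begin{theorem}\label{thm:sqrt}
\WD{} can be solved in time $2^{O(\sqrt{k})}+O(n)$ on each of the following kinds of $n$-vertex graphs:
\begin{enumerate}[label=(\roman*)]
\item graphs from a fixed proper minor-closed class, such as planar graphs or graphs of bounded genus;
\item subgraphs of $H\boxtimes P$, where $H$ has bounded tree-width and $P$ is a path, if the position of each vertex along $P$ is given;
\item disk graphs given with a geometric representation of bounded local radius.
\end{enumerate}
\end{theorem}

Thus, on all the classes for which~\cite{AIKL25} gives algorithms, $k^r$ is replaced by $\sqrt{k}$ and the dependence on $n$ becomes an additive linear term. Here and below, the constants hidden in $O(\cdot)$ depend on $\cF$ and on the graph class. We claim no improvement in the dependence on $r$.

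\subsection{Graphs with small separators}

A class \emph{has a product structure} if its members are subgraphs of graphs $H\boxtimes P$, with $H$ of bounded tree-width and $P$ a path. Planar graphs have a product structure by a theorem of Dujmovi\'c, Joret, Micek, Morin, Ueckerdt, and Wood~\cite{DJMMUW20}. At the cost of a logarithmic factor in the exponent, we can dispense with this structure and use separators alone.

\begin{theorem}\label{thm:beta}
Let $0<\beta<1$ and let $\cC$ have $\beta$-separators. Then \WD{} can be solved on $n$-vertex graphs in $\cC$ in time $2^{O(k^\beta\log k)}+O(n)$.
\end{theorem}

So, in Theorem~\ref{thm:lpsxz}, every $\gamma>\beta$ works for all families $\cF$. Classes having a product structure have $\frac12$-separators, and hence the question of An et al.\ has a positive answer with running time $2^{O(\sqrt{k}\log k)}+O(n)$. Theorem~\ref{thm:beta} also applies with $\beta=1-1/d$ to intersection graphs of balls of bounded ply in $\mathbb{R}^d$ for $d\geq2$~\cite{MTTV97}, and no representation is needed.

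We outline the approach. We cover $G$ by a constant number of depth-first search forests of constant depth. Each node receives a label from a set of constant size. The label specifies some deletions at the node. It also sets \emph{quotas}, which limit how many child subtrees may still contain given pieces of forbidden graphs. Roughly, a child is \emph{awake} if its subtree originally contains a piece whose quota is finite. A finite quota is less than $r$, so the solution must enter all but $r-1$ of the subtrees concerned. As a result, a solution of size $k$ is certified by a labeling with only $O(k)$ awake nodes, and the labels of the other nodes carry no information.

The key property is that the label of a node \emph{determines} which of its children are awake. We use this in two ways.

First, contracting every sleeping subtree into its parent gives a graph on $O(k)$ vertices, which has a separator of size $O(k^\beta)$. This graph depends on the unknown solution, but each of its vertices is described by one node and one label. We can therefore guess the separator, which leads to Theorem~\ref{thm:beta}.

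Second, a set of nodes closed under taking ancestors has only $2^{O(s)}$ relevant labelings with at most $s$ awake nodes, however large the set is. We never pay for guessing where the awake nodes are, which removes the logarithm in Theorem~\ref{thm:sqrt}.

\subsection{Tightness of the exponent}

The exponent $\beta$ is best possible in the following sense, already for triangles and without weights.

\begin{proposition}\label{prop:hard}
For every rational $0<\beta<1$, there is a class $\cC$ having $\beta$-separators with the following property. If \textsc{$K_3$-subgraph-free Edge Deletion} can be solved on $\cC$ in time $2^{O(k^{\gamma})}\cdot n^{O(1)}$ for some $0<\gamma<\beta$, then \textsc{$3$-SAT} with $m$ clauses can be solved in time $2^{O(m^{\gamma/\beta})}$.
\end{proposition}

We state this as an implication because refutations of the Exponential-Time Hypothesis have recently been announced. The bound in terms of clauses that Kundu, Panolan, Saurabh, Xue, and Zehavi~\cite{KPSXZ26} consider following these announcements is $2^{O(m/\sqrt{\log m})}$. This is much weaker than the conclusion of Proposition~\ref{prop:hard}. The proposition does not exclude saving logarithmic factors in the exponent.

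\subsection{Related works}

\subparagraph{Hitting subgraphs.}
Bidimensionality gives time $2^{O(\sqrt{k})}\cdot n^{O(1)}$ on minor-free graphs for particular problems such as \textsc{Vertex Cover}~\cite{DFHT05}. For general $\cF$, the known dynamic programs on graphs of tree-width $t$ take time exponential in a power of $t$ that depends on $\cF$~\cite{CMPP17,EM18}. Hence a tree-width bound of $O(\sqrt{k})$ is not enough to apply them. Like these programs, we record partial copies of patterns. The proof of Theorem~\ref{thm:lpsxz} uses a polynomial kernel and then branches on sunflowers. On classes of bounded expansion, unweighted vertex deletion with connected patterns has linear kernels~\cite{AKK23}, and approximation is studied in~\cite{DLPSXZ23}.

\subparagraph{Separators depending on the solution.}
The idea of guessing a separator of a graph defined by the unknown solution is borrowed from the Voronoi diagram method of Marx and Pilipczuk~\cite{MP22}. Large separators that meet a solution in few vertices were used by Nederlof~\cite{Ned20}. Marx, Pilipczuk, and Pilipczuk~\cite{MPP26} developed this idea into randomized algorithms that find $k$-vertex patterns in minor-free graphs in time $2^{\sqrt{k}(\log k)^{O(1)}}\cdot n^{O(1)}$. Lemma~\ref{lem:dp} is in the same spirit.

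\subparagraph{Layerings.}
The shifting argument in Section~\ref{sec:layer} is due to Baker~\cite{Baker94}. Grohe~\cite{Grohe03} extended it to minor-free graphs, and it has been used for subexponential algorithms before; see, for example, Tazari~\cite{Tazari12}.

\subsection*{Organization}
Section~\ref{sec:prelim} lists the known results we use. Section~\ref{sec:label} encodes solutions as labelings. We prove Theorem~\ref{thm:beta} in Section~\ref{sec:sep}, Theorem~\ref{thm:sqrt} in Section~\ref{sec:layer}, and Proposition~\ref{prop:hard} in Section~\ref{sec:hard}. Section~\ref{sec:conclusion} poses two questions.

\subsection*{Model of computation}
We use a RAM on which weights can be added and compared in constant time. Inside asymptotic bounds, $k$ stands for $\max\{k,2\}$.

\section{Preliminaries}\label{sec:prelim}

\subparagraph{Basic notions.}
Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. An \emph{element} of $G$ is a vertex or an edge. A \emph{solution} is a set $S$ of elements, of any size, such that $G-S$ is $\cF$-subgraph-free. The \emph{strong product} $G\boxtimes H$ has vertex set $V(G)\times V(H)$, and two distinct pairs are adjacent if they are equal or adjacent in each coordinate. In a rooted forest $Y$, roots have depth $0$, every node is its own ancestor, and $Y_x$ is the subtree rooted at $x$.

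\subparagraph{Tree-decompositions.}
A \emph{tree-decomposition} of $G$ is a tree $T$ with \emph{bags} $B_t\subseteq V(G)$, for $t\in V(T)$, such that each edge lies in a bag and the bags containing any one vertex form a nonempty subtree. Its \emph{width} is the largest bag size minus one, and $\tw(G)$ is the least possible width. The sets $B_t\cap B_{t'}$ with $tt'\in E(T)$ are the \emph{adhesion sets} at $t$. The \emph{torso} at $t$ is obtained from $G[B_t]$ by turning each of them into a clique. We use the following standard facts.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T:conn} The bags meeting a connected subgraph form a subtree. If such a subgraph meets two adjacent bags, then it meets their intersection.
\item\label{T:clique} Every clique is contained in a bag.
\item\label{T:sep} Every graph $G$ has a set of at most $\tw(G)+1$ vertices whose removal leaves components with at most $|V(G)|/2$ vertices each.
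\item\label{T:prod} Taking minors does not increase tree-width, and $\tw(G\boxtimes K_c)\leq c(\tw(G)+1)-1$.
\end{enumerate}

\begin{theorem}[Korhonen~\cite{Kor21}]\label{thm:korhonen}
Given an $n$-vertex graph of tree-width at most $t$, a tree-decomposition of width at most $2t+1$ with $O(n)$ bags can be computed in time $2^{O(t)}\cdot n$.
\end{theorem}

\subparagraph{Sparse classes.}
A \emph{depth-$d$ minor} of $G$ is obtained from a subgraph of $G$ by contracting disjoint connected subgraphs of radius at most $d$. A class has \emph{bounded expansion} if for every $d$ there is a constant $a_d$ such that every depth-$d$ minor $M$ of a member satisfies $|E(M)|\leq a_d|V(M)|$. In particular, its $n$-vertex members have $O(n)$ edges.

\begin{theorem}[Dvo\v{r}\'ak and Norin~\cite{DN16}]\label{thm:dn}
Every class having $\beta$-separators for some $\beta<1$ has bounded expansion.
\end{theorem}

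\begin{theorem}[Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO08}]\label{thm:cover}
For every class $\cC$ of bounded expansion and every $r$, there are constants $c,h$ and a linear-time algorithm that, given $G\in\cC$, finds sets $X_1,\dots,X_c\subseteq V(G)$ such that every set of at most $r$ vertices lies in some $X_i$, and no $G[X_i]$ contains a path on more than $h$ vertices.
\end{theorem}

This is usually stated as a coloring with boundedly many colors in which any $r$ colors induce a graph of tree-depth at most $r$. The sets $X_i$ are the unions of at most $r$ color classes, and one can take $h=2^r$.

\subparagraph{Layerings.}
A \emph{layering} assigns an integer, called a \emph{layer}, to each vertex, so that the layers of adjacent vertices differ by at most one. It is \emph{$w$-thin} if, for every $p\geq1$, any $p$ consecutive layers induce a graph of tree-width at most $wp$. By~\ref{T:prod}, the positions along $P$ form a $(\tw(H)+1)$-thin layering of any subgraph of $H\boxtimes P$.

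Graphs with a $w$-thin layering have $\frac12$-separators (see also~\cite{DMW17}). Indeed, in an $N$-vertex subgraph, put $p=\lceil\sqrt N\rceil$ and delete the smallest residue class of layers modulo $p$. This shows that the subgraph has tree-width at most $N/p+wp$.

\section{Encoding solutions as labelings}\label{sec:label}

In this section, $G$ is an $n$-vertex graph from a fixed class of bounded expansion.

\subsection{The forest}

Take the sets $X_1,\dots,X_c$ from Theorem~\ref{thm:cover}. For each $i\in[c]$, compute a depth-first search forest of $G[X_i]$ and rename each vertex $v$ in it to $(v,i)$. Then add a new root whose children are the old roots. Let $Y$ be the disjoint union of these $c$ trees. It has $O(n)$ nodes and depth at most $h$.

From now on, \emph{root} means one of the $c$ new roots. All other nodes are \emph{ordinary}. For an ordinary node $x=(v,i)$, write $\bar x=v$. Depth-first search guarantees the following.
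\begin{enumerate}[label=(Y\arabic*)]
\item\label{Y:edge} If $y$ is a child of an ordinary node $x$, then $\bar x\bar y\in E(G)$.
\item\label{Y:back} If $x$ and $y$ are ordinary nodes of the same tree and $\bar x\bar y\in E(G)$, then one of them is an ancestor of the other.
\end{enumerate}

For an ordinary node $x$, let $U_x$ consist of the vertex $\bar x$ and all edges $\bar x\bar z\in E(G)$ such that $z$ is an ordinary ancestor of $x$. For a root $x$, put $U_x=\emptyset$. Then $|U_x|\leq h$, and each element of $G$ lies in $U_x$ for at most one node $x$ of each tree.

\subsection{Fragments and quotas}

For $F\in\cF$ and $B\subseteq V(F)$, let $\partial B$ be the set of vertices of $F$ outside $B$ with a neighbor in $B$. A \emph{fragment} is a triple $(F,B,f)$, where $F\in\cF$, $\emptyset\neq B\subseteq V(F)$, and $f\colon\partial B\to[h]$ is injective. It is \emph{full} if $B=V(F)$.

Let $x$ be a node of depth $j$, and let $x_1,\dots,x_j=x$ be its ancestors of depths $1,\dots,j$. For a set $S$ of elements, let $\Pi_x(S)$ be the set of fragments $(F,B,f)$ satisfying the following two conditions.
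\begin{itemize}
\item All values of $f$ are less than $j$.
\item There is an injection $\phi$ from $B$ to the ordinary nodes of $Y_x$ such that, after setting $\phi(u)=x_{f(u)}$ for $u\in\partial B$, we have $\overline{\phi(u)}\notin S$ for all $u\in B$, and $\overline{\phi(u)}\,\overline{\phi(u')}\in E(G)\setminus S$ for all $uu'\in E(F)$ with $u\in B$.
\end{itemize}
These sets have two basic properties.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:root} $S$ is a solution if and only if there is no root $x$ for which $\Pi_x(S)$ contains a full fragment.
\item\label{F:mono} $\Pi_x(S)\subseteq\Pi_x(\emptyset)$, and equality holds if $S\cap U_y=\emptyset$ for all nodes $y$ of $Y_x$.
\end{enumerate}
The first holds because every copy of a member of $\cF$ lies in some $G[X_i]$. The second holds because, by~\ref{Y:back}, every element that $\phi$ requires to be outside $S$ lies in $U_y$ for some node $y$ of $Y_x$.

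We next describe $\Pi_x(S)$ in terms of the children of $x$. Let $D\subseteq U_x$, and let $\pi=(F,B,f)$ be a fragment such that all values of $f$ are less than $j$. A \emph{split of $\pi$ at $(x,D)$} is a set of fragments, possibly empty, obtained as follows.
\begin{enumerate}[label=(\arabic*)]
\item Choose $B_0\subseteq B$ with $|B_0|\leq1$. The choice $B_0=\{b\}$ is allowed only if $x$ is ordinary, $\bar x\notin D$, and $\bar x\,\bar x_{f(u)}\in U_x\setminus D$ for every neighbor $u\in\partial B$ of $b$. In this case, extend $f$ by $f(b)=j$.
\item Partition $B\setminus B_0$ into nonempty sets $B_1,\dots,B_m$ with no edge of $F$ between different parts. The split consists of the $m\leq r$ distinct fragments $(F,B_i,f|_{\partial B_i})$.
\end{enumerate}
The restrictions are defined because $\partial B_i\subseteq\partial B\cup B_0$. A fragment for which $f$ takes a value of at least $j$ has no split at $(x,D)$.

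A \emph{test} is a nonempty set of at most $r$ fragments. The set $\cQ$ of all tests has constant size. Put
\[
\cQ_x(S)=\{Q\in\cQ : Q\cap\Pi_x(S)\neq\emptyset\}\qquad\text{and}\qquad \cA_x=\cQ_x(\emptyset).
\]
A \emph{quota function} is a map $q\colon\cQ\to\{0,\dots,r-1,\infty\}$. Let $q_x^S(Q)$ be the number of children $y$ of $x$ with $Q\in\cQ_y(S)$ if this number is less than $r$, and let it be $\infty$ otherwise.

Finally, let $\hPi_x(D,q)$ be the set of fragments that have a split $\Sigma$ at $(x,D)$ with
\[
q(Q)\geq|Q|\qquad\text{for every nonempty } Q\subseteq\Sigma.
\]
This set can only grow when $D$ shrinks or $q$ increases.

\begin{lemma}\label{lem:hall}
For every node $x$ and every set $S$ of elements, $\Pi_x(S)=\hPi_x(S\cap U_x,q_x^S)$.
\end{lemma}
\begin{proof}
We first show that $\pi=(F,B,f)$ belongs to $\Pi_x(S)$ if and only if there are a split $\{\pi_1,\dots,\pi_m\}$ of $\pi$ at $(x,S\cap U_x)$ and distinct children $y_1,\dots,y_m$ of $x$ with $\pi_i\in\Pi_{y_i}(S)$ for all $i$.

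Suppose $\phi$ witnesses $\pi\in\Pi_x(S)$. Let $B_0=\phi^{-1}(x)$, and let $B_1,\dots,B_m$ be the nonempty preimages of the subtrees rooted at children of $x$. By~\ref{Y:back}, no edge of $F$ joins two of $B_1,\dots,B_m$. So these sets define a split, and the restrictions of $\phi$ witness its members.

Conversely, take the union of witnesses for $\pi_1,\dots,\pi_m$, and map the vertex of $B_0$, if any, to $x$. This map is injective because the children are distinct. The conditions on the vertices of $B_i$ and on the edges with an end in $B_i$ hold by the choice of the $i$-th witness. The remaining conditions concern $B_0$ and the edges between $B_0$ and $\partial B$, and these hold by step~(1).

Now fix a split $\Sigma$. By Hall's theorem, suitable distinct children exist if and only if, for every nonempty $Q\subseteq\Sigma$, at least $|Q|$ children $y$ satisfy $Q\in\cQ_y(S)$. As $|Q|\leq r$, this is equivalent to $q^S_x(Q)\geq|Q|$.
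\end{proof}

\subsection{Certificates}

A \emph{label} of a node $x$ is a pair $(D,q)$, where $D\subseteq U_x$ and $q$ is a quota function. If $x$ is a root, we also require that $\hPi_x(D,q)$ contains no full fragment. Each node has $O(1)$ labels. We say that the label $(D,q)$ of $x$
\begin{itemize}
\item \emph{offers} a test $Q$ if $Q\in\cA_x$ and $Q\cap\hPi_x(D,q)\neq\emptyset$, and
\item \emph{calls} a child $y$ of $x$ if $q(Q)<\infty$ for some $Q\in\cA_y$.
\end{itemize}
Every ordinary node has the \emph{idle} label, in which $D=\emptyset$ and all quotas are infinite. The idle label calls no child.

A \emph{labeling} $\lambda$ chooses a label $(D_x,q_x)$ for each node $x$. We put $S(\lambda)=\bigcup_x D_x$, and use the same notation when only some nodes are labeled.

\begin{definition}
A labeling is \emph{valid} if, for every node $x$ and test $Q$, at most $q_x(Q)$ children of $x$ have a label that offers $Q$. A node is \emph{awake} if it is a root, or if its parent is awake and has a label that calls it. All other nodes are \emph{asleep}. A labeling is \emph{tidy} if every node that is asleep has the idle label. A \emph{certificate} is a valid tidy labeling with at most
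\[
\kappa=c(hk+1)(1+r|\cQ|)=O(k)
\]
awake nodes.
\end{definition}

\begin{lemma}\label{lem:sound}
If $\lambda$ is a valid labeling, then $S(\lambda)$ is a solution.
\end{lemma}
\begin{proof}
Let $S=S(\lambda)$. We prove $\Pi_x(S)\subseteq\hPi_x(D_x,q_x)$ by induction from the leaves upward.

By the induction hypothesis and~\ref{F:mono}, the label of each child $y$ of $x$ offers every test in $\cQ_y(S)$. Validity therefore gives $q_x^S\leq q_x$. Since also $D_x\subseteq S\cap U_x$, Lemma~\ref{lem:hall} yields
\[
\Pi_x(S)=\hPi_x(S\cap U_x,q^S_x)\subseteq\hPi_x(D_x,q_x).
\]
When $x$ is a root, the right-hand side contains no full fragment. So $S$ is a solution by~\ref{F:root}.
\end{proof}

\begin{lemma}\label{lem:complete}
For every solution $S$ with $|S|\leq k$, there is a certificate $\lambda$ with $S(\lambda)\subseteq S$.
\end{lemma}
\begin{proof}
Call a node $x$ \emph{touched} if it is a root or if $S$ meets $U_y$ for some node $y$ of $Y_x$. Each element of $S$ accounts for at most $h$ touched ordinary nodes in each tree. Hence at most $c(hk+1)$ nodes are touched. By~\ref{F:mono}, every untouched node $y$ satisfies $\cQ_y(S)=\cA_y$.

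We define $\lambda$ from the roots downward, so that we know whether a node is awake before labeling it. A node $x$ that is both awake and touched receives $(S\cap U_x,q_x^S)$. At a root, this pair is a label by~\ref{F:root} and Lemma~\ref{lem:hall}. Every other node receives the idle label. Then $\lambda$ is tidy and $S(\lambda)\subseteq S$.

Observe that the label of an awake node $y$ offers only tests in $\cQ_y(S)$. If $y$ is touched, this follows from Lemma~\ref{lem:hall}. Otherwise, it follows from $\cA_y=\cQ_y(S)$.

To check validity, suppose $q_x(Q)<\infty$. Then $x$ is awake and touched. If the label of a child $y$ offers $Q$, then $Q\in\cA_y$, so $y$ is awake, and so $Q\in\cQ_y(S)$. Exactly $q^S_x(Q)=q_x(Q)$ children have the last property. Thus $\lambda$ is valid.

It remains to count the awake nodes. Let $y$ be awake and untouched. The label of its parent $x$ calls it, so $x$ is touched and $q^S_x(Q)<r$ for some $Q\in\cA_y=\cQ_y(S)$. For fixed $x$ and $Q$, this can hold for fewer than $r$ children $y$. Hence each touched node has at most $r|\cQ|$ awake untouched children, and at most $\kappa$ nodes are awake.
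\end{proof}

\subsection{Shrinking the forest in linear time}

A set of nodes is \emph{closed} if it contains all roots and all ancestors of its members. The notions of valid labeling, awake node, tidy labeling, and certificate make sense on the forest induced by a closed set. In using them, we always retain the sets $U_x$ and $\cA_x$, and the tests offered by each label, as they were defined in $Y$.

\begin{proposition}\label{prop:kernel}
In time $O(n)$, we can compute a closed set of $k^{O(1)}$ nodes and a list of \emph{permitted} labels for each of them, including the idle label for each ordinary node, such that the following hold for labelings of this set by permitted labels.
\begin{enumerate}[label=(\roman*)]
\item If $\lambda$ is valid, then $S(\lambda)$ is a solution.
\item For every solution $S$ with $|S|\leq k$, there is a certificate $\lambda$ with $S(\lambda)\subseteq S$.
\end{enumerate}
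\end{proposition}
\begin{proof}
The forest $Y$ and the sets $U_x$ are computed in linear time. The set $\hPi_x(D,q)$ is computed in constant time from $D$, $q$, $U_x$, and the ancestors of $x$. So Lemma~\ref{lem:hall} with $S=\emptyset$ gives all the sets $\cA_x$ in one bottom-up pass, in time $O(n)$. We then list all labels and the tests they offer.

Call a test $Q$ \emph{crowded at $x$} if more than $\kappa$ children $y$ of $x$ satisfy $Q\in\cA_y$. Permit a label of $x$ if it gives infinite quota to every test crowded at $x$. Keep all roots, and keep a child $y$ of a kept node $x$ if $\cA_y$ contains a test that is not crowded at $x$. This takes time $O(n)$. Each node has at most $|\cQ|\kappa$ kept children, so at most $c(1+|\cQ|\kappa)^h=k^{O(1)}$ nodes are kept.

For~(i), extend $\lambda$ to $Y$ by idle labels. Discarded nodes then have no finite quota. A discarded child of a kept node $x$ offers only tests crowded at $x$, and these have infinite quota. So the extension is valid, and Lemma~\ref{lem:sound} applies.

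For~(ii), take the certificate on $Y$ given by Lemma~\ref{lem:complete}. A node with a finite quota is awake, so a finite quota on a crowded test would wake more than $\kappa$ nodes. Hence all labels used are permitted. The restriction to the kept nodes is the required certificate.
\end{proof}

\subparagraph{Conventions for Sections~\ref{sec:sep} and~\ref{sec:layer}.}
From now on, $Y$ denotes the forest of kept nodes and \emph{label} means permitted label. Property~\ref{Y:edge} still holds. Let $G'$ be the subgraph of $G$ induced by the vertices $\bar x$, where $x$ ranges over the ordinary nodes of $Y$. It has $k^{O(1)}$ vertices.

Let $\Gamma$ be the graph on the nodes of $Y$ in which distinct nodes $x$ and $y$ are adjacent if one is the parent of the other or $U_x\cap U_y\neq\emptyset$. If two ordinary nodes are adjacent in $\Gamma$, then $\bar x=\bar y$ or $\bar x\bar y\in E(G')$. In other words,
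\begin{equation}\label{eq:gamma}
\text{the ordinary nodes induce in $\Gamma$ a subgraph of $G'\boxtimes K_c$.}
\end{equation}

Suppose a solution of size at most $k$ exists. As weights are nonnegative, Proposition~\ref{prop:kernel} gives a certificate $\lambda^*$ such that $S(\lambda^*)$ is an optimal answer. We fix $\lambda^*$ for the analysis. It suffices to find a valid labeling $\lambda$ with $|S(\lambda)|\leq k$ and $\omega(S(\lambda))\leq\omega(S(\lambda^*))$. Our algorithms output only valid labelings with $|S(\lambda)|\leq k$, so they also behave correctly when no solution of size at most $k$ exists.

\section{Solving the problem using separators}\label{sec:sep}

In this section, we prove Theorem~\ref{thm:beta}. Let $G\in\cC$, where $\cC$ has $\beta$-separators. By Theorem~\ref{thm:dn}, the results of Section~\ref{sec:label} apply.

For a node $x$ and a label $\ell$ of $x$, the \emph{region} $R(x,\ell)$ consists of $x$ and all nodes of the subtrees $Y_y$, where $y$ ranges over the children of $x$ that $\ell$ does not call. We call $x$ the \emph{top} of the region. Each region is connected in $Y$, and hence in $\Gamma$.

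The \emph{regions of $\lambda^*$} are the sets $R(x,\lambda^*(x))$ with $x$ awake. Such a region consists exactly of the nodes whose deepest awake ancestor is $x$. Thus the regions of $\lambda^*$ partition $V(Y)$ into at most $\kappa$ parts, and $\lambda^*$ is idle everywhere except possibly at their tops.

\begin{lemma}\label{lem:regions}
There is a constant $b$ such that every family $\cR$ of $N\geq1$ pairwise disjoint regions has a subfamily $\cR_0$ of size at most $bN^\beta$ for which each component of $\Gamma[\bigcup(\cR\setminus\cR_0)]$ is a union of at most $N/2$ members of $\cR$.
\end{lemma}
\begin{proof}
An $m$-vertex subgraph of $G\boxtimes K_c$ lies in $G[X]\boxtimes K_c$ for some set $X$ of at most $m$ vertices. So the class $\{G\boxtimes K_c : G\in\cC\}$ has $\beta$-separators by~\ref{T:prod}, and it has bounded expansion by Theorem~\ref{thm:dn}.

At most $c$ members of $\cR$ contain a root. Put them in $\cR_0$. Let $M$ be the graph on the other members, in which two are adjacent if an edge of $\Gamma$ joins them. By~\eqref{eq:gamma}, $M$ is a depth-$h$ minor of $G\boxtimes K_c$. Hence $|E(M)|=O(N)$.

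For each edge of $M$, select one edge of $\Gamma$ witnessing it, together with the paths in $Y$ from its two ends to the tops of their regions. Also select the top of every region in $V(M)$. The selected subgraph of $G\boxtimes K_c$ has at most $N+2h|E(M)|=O(N)$ vertices and contains $M$ as a minor. Thus $\tw(M)=O(N^\beta)$. Adding to $\cR_0$ the separator of $M$ given by~\ref{T:sep} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
We first turn the quotas into constraints on pairs of nodes. An \emph{extended label} of $x$ is a label $(D,q)$ together with a set $L_Q$ of at most $q(Q)$ children of $x$ for each test $Q$ with $q(Q)<\infty$. Each node has $k^{O(1)}$ extended labels, and the idle label has a unique extension.

Suppose $x$ and a child $y$ have extended labels. The edge $xy$ of $Y$ is \emph{consistent} if $y\in L_Q$ for every test $Q$ that has finite quota at $x$ and is offered by the label of $y$. A labeling is valid if and only if it has an extension in which all edges of $Y$ are consistent. We fix such an extension of $\lambda^*$ and also denote it by $\lambda^*$.

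Let $C\subseteq V(Y)$. Let $\alpha$ assign extended labels to a set of nodes that is disjoint from $C$ and contains every node outside $C$ with a $\Gamma$-neighbor in $C$. A \emph{completion} of $(C,\alpha)$ is an assignment $\psi$ of extended labels to $C$ such that every edge of $Y$ with an end in $C$ is consistent under $\alpha\cup\psi$. The \emph{size} and the \emph{weight} of $\psi$ are those of the set $S(\psi)\setminus S(\alpha)$.

\subparagraph{Algorithm.}
The procedure $\textsc{Solve}(C,\alpha,N)$ returns at most one completion of each size $j\in\{0,\dots,k\}$. If $C=\emptyset$, it returns the empty completion. If $C\neq\emptyset$ and $N<1$, it returns nothing.

Otherwise, it tries every family of at most $bN^\beta$ pairs $(x,\ell)$, where $\ell$ is an extended label of $x$, such that the regions $R(x,\ell)$ are pairwise disjoint subsets of $C$. For each family, it does the following.
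\begin{enumerate}[label=(\arabic*)]
\item Let $Z$ be the union of these regions. Define $\sigma$ on $Z$ by giving each top its chosen extended label and every other node the idle label. Discard the family if some edge of $Y$ with both ends labeled by $\alpha\cup\sigma$ is inconsistent.
\item Let $C_1,\dots,C_m$ be the components of $\Gamma[C\setminus Z]$. Call $\textsc{Solve}(C_i,\alpha\cup\sigma,N/2)$ for each $i$.
\item For each $j\leq k$, find a lightest completion of size $j$ of the form $\sigma\cup\psi_1\cup\dots\cup\psi_m$, where $\psi_i$ is returned by the $i$-th call, if there is one.
\end{enumerate}
For each size, the procedure returns a lightest completion found over all families. The algorithm runs $\textsc{Solve}(V(Y),\emptyset,\kappa)$ and outputs $S(\psi)$ for a lightest returned completion $\psi$.

We justify step~(3). No edge of $\Gamma$ joins two different sets $C_i$. Hence no edge of $Y$ does, and every union in step~(3) is a completion. For the same reason, the sets $S(\psi_i)$ are pairwise disjoint. So $S(\sigma\cup\psi_1\cup\dots\cup\psi_m)\setminus S(\alpha)$ is the disjoint union of $S(\sigma)\setminus S(\alpha)$ and the sets $S(\psi_i)\setminus S(\alpha\cup\sigma)$. Thus sizes and weights add, and step~(3) is a knapsack computation taking time $k^{O(1)}$.

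\subparagraph{Time complexity.}
A call with parameter $N\geq1$ tries $k^{O(N^\beta)}$ families. For each, it spends time $k^{O(1)}$ and makes $k^{O(1)}$ calls with parameter $N/2$. Since $\sum_{i\geq0}(\kappa/2^i)^\beta=O(k^\beta)$, the whole recursion takes time $k^{O(k^\beta)}$. Together with Proposition~\ref{prop:kernel}, this gives $2^{O(k^\beta\log k)}+O(n)$.

\subparagraph{Correctness.}
Every completion of $(V(Y),\emptyset)$ is a valid labeling. So it suffices to apply the following claim to the initial call.

\begin{claim}
Suppose $C$ is a union of at most $N$ regions of $\lambda^*$, and $\alpha$ is a restriction of $\lambda^*$. Then $\textsc{Solve}(C,\alpha,N)$ returns a completion that has the same size as the completion $\lambda^*|_C$ and no larger weight.
\end{claim}
\begin{clproof}
We use induction along the recursion. If $C=\emptyset$, the claim is clear, and this covers the case $N<1$. Otherwise, apply Lemma~\ref{lem:regions} to the regions of $\lambda^*$ contained in $C$. The procedure tries the family of pairs $(x,\lambda^*(x))$, where $x$ ranges over the tops of the members of $\cR_0$.

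For this family, $\sigma=\lambda^*|_Z$ because $\lambda^*$ is tidy, so the family is not discarded. Each $C_i$ is a union of at most $N/2$ regions of $\lambda^*$. By induction, the $i$-th call returns a completion with the same size as $\lambda^*|_{C_i}$ and no larger weight. Sizes and weights add, and the total size is at most $|S(\lambda^*)|\leq k$. Hence step~(3) finds a completion as required.
\end{clproof}
This proves the theorem.
\end{proof}

\section{Solving the problem using layerings}\label{sec:layer}

In this section, we prove Theorem~\ref{thm:sqrt}. We first give a dynamic program whose exponential cost depends on the number of awake nodes in a bag rather than on the size of the bag. We then construct suitable tree-decompositions.

\subsection{Tree-decompositions with closed bags}

\begin{lemma}\label{lem:dp}
Suppose we are given an integer $s\geq1$ and a tree-decomposition of $\Gamma$ with $k^{O(1)}$ bags, all of them closed. Consider the valid tidy labelings $\lambda$ with $|S(\lambda)|\leq k$ that have at most $s$ awake nodes in each bag. In time $2^{O(s)}\cdot k^{O(1)}$, we can find one that minimizes $\omega(S(\lambda))$, or report that there is none.
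\end{lemma}
\begin{proof}
Let $(T,\{B_t\})$ be the decomposition, rooted arbitrarily. A \emph{trace} on $B_t$ is a tidy labeling of $B_t$ with at most $s$ awake nodes.

List the nodes of $B_t$ in order of depth. Since $B_t$ is closed, the labels of earlier nodes determine whether the next node is awake. If it is asleep, then its label is forced. So a trace is determined by the sequence of at most $s$ choices made at its awake nodes. Each choice has $O(1)$ options. Hence there are $2^{O(s)}$ traces on $B_t$, and they can be listed in time $2^{O(s)}\cdot k^{O(1)}$. A labeling of $Y$ is tidy and has at most $s$ awake nodes in each bag if and only if its restriction to each bag is a trace.

Assign each edge of $Y$ to one bag containing both its ends. For each element $e\in\bigcup_xU_x$, the nodes $x$ with $e\in U_x$ form a clique of $\Gamma$. Using~\ref{T:clique}, assign $e$ to one bag containing this clique. The trace on that bag determines whether $e\in S(\lambda)$.

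Let $T_t$ be the subtree of $T$ rooted at $t$, and let $\psi$ be a labeling of the union of the bags of $T_t$. The \emph{load} of a pair $(x,Q)$ is the number of children $y$ of $x$ such that the edge $xy$ is assigned to a bag of $T_t$ and the label of $y$ offers $Q$. The \emph{charged} elements are the elements of $S(\psi)$ assigned to bags of $T_t$. Call $\psi$ \emph{feasible} if it restricts to a trace on every bag of $T_t$ and no load exceeds the corresponding quota.

A \emph{state} at $t$ consists of
\begin{itemize}
\item a trace on $B_t$,
\item a load in $\{0,\dots,q_x(Q)\}$ for each $x\in B_t$ and each test $Q$ with $q_x(Q)<\infty$, and
\item a number $j\in\{0,\dots,k\}$ of charged elements.
\end{itemize}
Only awake nodes have finite quotas. So each trace admits at most $r^{s|\cQ|}$ choices of loads, and there are $2^{O(s)}(k+1)$ states. For each state, we compute the least weight of the charged elements over all feasible $\psi$ having that state.

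To do so, fix a trace on $B_t$. Start with the loads, the number of charged elements, and the weight contributed by the edges and elements assigned to $B_t$ itself. Then process the children $t'$ of $t$ one at a time. Combine each current entry with each state at $t'$ whose trace agrees with the fixed one on $B_t\cap B_{t'}$. In a combination, add the loads at the nodes of $B_t\cap B_{t'}$, the numbers of charged elements, and the weights. At every stage, discard entries that exceed a quota or the bound $k$, and retain the lightest entry for each state.

This recurrence is correct for two reasons. First, the subtrees at different children of $t$ share only nodes of $B_t$, and each edge and each element is counted at exactly one bag. Second, a node of $B_{t'}\setminus B_t$ occurs in no bag outside $T_{t'}$. So all edges to its children are assigned within $T_{t'}$, and its loads are already final at $t'$.

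At the root of $T$, the feasible labelings with $j\leq k$ are exactly those in the statement, and all elements of $S(\lambda)$ are charged. An optimal labeling is recovered by backtracking. Each edge of $T$ costs time $2^{O(s)}\cdot k^{O(1)}$.
\end{proof}

For an ordinary node $x$, let $V_x=\{\bar y : y\in V(Y_x)\}$. By~\ref{Y:edge}, the graph $G'[V_x]$ is connected and has diameter at most $2h-2$. For $X\subseteq V(G')$, let $X^\uparrow$ consist of all roots and all ordinary nodes $x$ with $V_x\cap X\neq\emptyset$.

\begin{lemma}\label{lem:lift}
For every $X\subseteq V(G')$, the set $X^\uparrow$ is closed and $|X^\uparrow|\leq c+ch|X|$. Replacing each bag $X$ of a tree-decomposition of $G'$ by $X^\uparrow$ gives a tree-decomposition of $\Gamma$.
\end{lemma}
\begin{proof}
The set $X^\uparrow$ consists of the roots and the ancestors of the at most $c|X|$ nodes $y$ with $\bar y\in X$. This proves the first assertion.

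The roots belong to all new bags. An ordinary node $x$ belongs to the new bags whose old bags meet $V_x$, and these form a nonempty subtree by~\ref{T:conn}. Finally, if two ordinary nodes $x$ and $y$ are adjacent in $\Gamma$, then some old bag contains $\bar x$ and $\bar y$ by~\eqref{eq:gamma}. The corresponding new bag contains $x$ and $y$.
\end{proof}

\subsection{Finding bags with few awake nodes}

The following notion covers all three cases of Theorem~\ref{thm:sqrt}.

\begin{definition}
A \emph{$w$-layered decomposition} of a graph is a rooted tree-decomposition $(T,\{B_t\})$ together with the following data for each $t\in V(T)$:
\begin{itemize}
\item a set $W_t\subseteq B_t$ of size at most $w$, which contains $B_t\cap B_{t'}$ if $t$ has a parent $t'$, and
\item a $w$-thin layering of the graph $J_t$ obtained from the torso at $t$ by deleting $W_t$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:layered}
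Let $w$ be a constant. Given a $w$-layered decomposition of $G'$ with $k^{O(1)}$ bags, we can solve the instance in additional time $2^{O(\sqrt k)}$.
\end{lemma}
\begin{proof}
Put $p=\lceil\sqrt\kappa\rceil$. For $t\in V(T)$ and $i\in[p]$, let $Z_{t,i}$ be the set of vertices of $J_t$ whose layer is congruent to $i$ modulo $p$. Each component of $J_t-Z_{t,i}$ lies within $p$ consecutive layers, so $\tw(J_t-Z_{t,i})\leq wp$.

\subparagraph{Algorithm.}
We do the following for each $i\in[p]$. For each $t$, compute a tree-decomposition of $J_t-Z_{t,i}$ by Theorem~\ref{thm:korhonen}, and add $W_t\cup Z_{t,i}$ to all its bags. This gives a tree-decomposition of the torso at $t$.

For each edge $tt'$ of $T$, the set $B_t\cap B_{t'}$ is a clique in both torsos. By~\ref{T:clique}, each of the two decompositions has a bag containing it. Join these two bags by an edge. The result is a tree-decomposition of $G'$ in which every bag has the form
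\[
X=W_t\cup Z_{t,i}\cup B\qquad\text{with } |B|\leq 2wp+2.
\]
Apply Lemma~\ref{lem:lift} to it, and then apply Lemma~\ref{lem:dp} with
\[
s=c+ch(w+2wp+2)+2hp.
\]
Output $S(\lambda)$ for a lightest labeling $\lambda$ found over all $i$.

\subparagraph{Time complexity.}
Both $p$ and $s$ are $O(\sqrt k)$, and all graphs and decompositions involved have size $k^{O(1)}$. So the total time is $2^{O(\sqrt k)}$.

\subparagraph{Correctness.}
It suffices to show that, for some $i$, every bag $X^\uparrow$ contains at most $s$ nodes that are awake in $\lambda^*$. Call an ordinary node $x$ \emph{$i$-bad} if there is $t\in V(T)$ with $V_x\cap W_t=\emptyset$ and $V_x\cap Z_{t,i}\neq\emptyset$.

\begin{claim}
Every ordinary node is $i$-bad for at most $2h$ values of $i\in[p]$.
\end{claim}
\begin{clproof}
Let $x$ be an ordinary node. By~\ref{T:conn}, the bags $B_t$ meeting $V_x$ form a subtree of $T$. If $t$ lies in this subtree but is not its topmost vertex, then~\ref{T:conn} shows that $V_x$ meets the adhesion set between $t$ and its parent, and so it meets $W_t$. Hence only the topmost vertex $t$ can witness that $x$ is bad. We may assume that $V_x\cap W_t=\emptyset$.

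Any two vertices of $V_x\cap B_t$ are joined by a path of length at most $2h-2$ in $G'[V_x]$. Whenever this path leaves $B_t$, it leaves and returns through the same adhesion set, so the excursion can be replaced by an edge of the torso. The resulting path avoids $W_t$, and thus lies in $J_t$. Therefore $V_x\cap B_t$ lies within $2h-1$ consecutive layers of $J_t$, which proves the claim.
\end{clproof}

At most $\kappa$ nodes are awake in $\lambda^*$. By averaging, there is $i\in[p]$ for which at most $2h\kappa/p\leq2hp$ of them are $i$-bad. Consider a bag $X=W_t\cup Z_{t,i}\cup B$ for this $i$. Every node of $X^\uparrow$ belongs to $(W_t\cup B)^\uparrow$ or is $i$-bad. By Lemma~\ref{lem:lift}, the set $(W_t\cup B)^\uparrow$ has at most $c+ch(w+2wp+2)$ nodes. So $X^\uparrow$ contains at most $s$ awake nodes.
\end{proof}

For minor-closed classes, we use a theorem of Grohe. Let $\mathcal L(a)$ be the class of graphs $J$ such that, in every minor of $J$ and for every $d\geq0$, each ball of radius $d$ induces a graph of tree-width at most $ad$.

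\begin{theorem}[Grohe~\cite{Grohe03}]\label{thm:grohe}
For every proper minor-closed class $\cC$, there are constants $a,a'$ and a polynomial-time algorithm that, given a graph in $\cC$, computes a tree-decomposition in which each torso can be turned into a member of $\mathcal L(a)$ by deleting at most $a'$ vertices.
\end{theorem}

The deleted vertices can be found in polynomial time by trying all sets of size at most $a'$. Indeed, $\mathcal L(a)$ is minor-closed, so membership in it can be tested in polynomial time by the graph minor theory of Robertson and Seymour.

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
Each class in the theorem has $\frac12$-separators. For~(i), this is due to Alon, Seymour, and Thomas~\cite{AST90}. For~(ii), it was shown in Section~\ref{sec:prelim}, and the graphs in~(iii) have a product structure by~\cite[Theorem~1.7]{AIKL25}. So we can apply Proposition~\ref{prop:kernel} and obtain $G'$ in time $O(n)$. By Lemma~\ref{lem:layered}, it remains to find an $O(1)$-layered decomposition of $G'$ in time $k^{O(1)}$.

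In case~(ii), take a single bag, put $W_t=\emptyset$, and use the layering given by the positions along $P$.

In case~(iii), discarding disks does not increase the local radius~\cite[Observation~4.1]{AIKL25}. The algorithm of~\cite[Theorem~1.7]{AIKL25}, applied to the disks of $G'$, embeds $G'$ into a product $H\boxtimes P$ with $\tw(H)=O(1)$ in time polynomial in $|V(G')|$. We then proceed as in case~(ii).

In case~(i), apply Theorem~\ref{thm:grohe} to $G'$. A clique in a member of $\mathcal L(a)$ has at most $a+1$ vertices, so each adhesion set has at most $a+a'+1$ vertices. Let $W_t$ consist of the vertices deleted from the torso at $t$ and the adhesion set between $t$ and its parent, if any. Then $|W_t|\leq a+2a'+1$ and $J_t\in\mathcal L(a)$.

Layer each component of $J_t$ by the distance from one of its vertices. Consider $p$ consecutive layers of a component, and contract all earlier layers, if there are any, to a single vertex. In the resulting minor, the $p$ layers lie in a ball of radius $p$. So they induce a graph of tree-width at most $ap$, and the layering is $a$-thin. This gives an $(a+2a'+1)$-layered decomposition of $G'$.
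\end{proof}

\subparagraph{Remark.}
Lemmas~\ref{lem:dp} and~\ref{lem:lift} require only bounded expansion. Applying them to the decomposition of $G'$ given by Theorem~\ref{thm:korhonen} solves \WD{} in time $2^{O(\tw(G))}\cdot k^{O(1)}+O(n)$ on every class of bounded expansion. On such classes, this replaces the exponent $\tw(G)^r$ of Enright and Meeks~\cite{EM18} by a linear one.

\section{Hardness of improving the exponent}\label{sec:hard}

We combine two standard reductions for \textsc{Vertex Cover}: subdividing edges and adding a universal vertex.

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
Let $\cC$ be the class of graphs in which every $N$-vertex subgraph has tree-width at most $3N^\beta$.

The textbook reduction~\cite{GJ79} turns a $3$-CNF formula with $m$ clauses into an equivalent instance $(J,k_0)$ of \textsc{Vertex Cover}, where $M=|V(J)|+|E(J)|=O(m)$ and $k_0\leq M$. Put $\ell=\lceil M^{(1-\beta)/\beta}\rceil$. Let $J'$ be obtained from $J$ by subdividing each edge $2\ell$ times, and let $G$ be obtained from $J'$ by adding a vertex $z$ adjacent to all others. Put $k=k_0+\ell|E(J)|=O(m^{1/\beta})$.

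Subdividing an edge twice increases the vertex cover number by exactly one. So $J$ has a vertex cover of size at most $k_0$ if and only if $J'$ has one of size at most $k$.

As $J'$ is triangle-free, the triangles of $G$ are the triples $zuv$ with $uv\in E(J')$. Each edge $uv$ of $J'$ lies in just one triangle, so in a set of edges meeting all triangles it can be replaced by $zu$. A set $\{zu : u\in X\}$ meets all triangles exactly when $X$ is a vertex cover of $J'$. Hence the formula is satisfiable if and only if $G$ can be made triangle-free by deleting at most $k$ edges.

We next check that $G\in\cC$. An $N$-vertex subgraph of $G$ contains at most $\min\{M,N/\ell\}$ of the subdivided edges of $J$ in their entirety. Deleting $z$ and one vertex from each of these paths leaves a forest. So the tree-width of the subgraph is at most
\[
2+\min\{M,N/\ell\}\leq 2+M^{1-\beta}(N/\ell)^\beta\leq 2+N^\beta\leq 3N^\beta.
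\]
The graph $G$ has size polynomial in $m$, so the assumed algorithm decides the formula in time $2^{O(m^{\gamma/\beta})}$.
\end{proof}

\subparagraph{Remark.}
For planar graphs, the analogous statement with $\beta=1/2$ follows from known reductions. Those of Lichtenstein~\cite{Lich82}, Dyer and Frieze~\cite{DF86}, and An et al.~\cite[Section~5]{AIKL25} together turn an $m$-clause formula into a planar instance of \textsc{$P_4$-subgraph-free Edge Deletion} of size $O(m^2)$. So the exponent in Theorem~\ref{thm:sqrt} is tight in the same sense.

\section{Concluding remarks}\label{sec:conclusion}

The logarithm in Theorem~\ref{thm:beta} is the cost of naming the nodes and extended labels that describe a separator. In Theorem~\ref{thm:sqrt}, a layering lets us choose a short list of decompositions in advance. We do not know how to do this with separators alone, even for a class having a product structure when no layering is given.

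\begin{question}
Can \ED{} be solved in time $2^{O(k^\beta)}\cdot n^{O(1)}$ on every class having $\beta$-separators?
\end{question}

The constants in our exponents grow with the number of tests, which is at least exponential in $r$. It would be interesting to know whether this can be avoided for a single pattern.

\begin{question}
When an $r$-vertex graph $F$ is part of the input, can \textsc{$F$-subgraph-free Edge Deletion} be solved on planar graphs in time $2^{r^{O(1)}\sqrt k}\cdot n^{O(1)}$?
\end{question}

\end{document}
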